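\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bd}{\mathbf d}
\title{The $p$-Laplacian equation in thin domains: Sharp convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann problem for the $p$-Laplacian in the thin domain $\{0<x<1,\ 0<y<\eps g(x/\eps^\alpha)\}$. We determine, up to constant factors, the largest $L^p$ homogenization error over the unit ball of forcing terms in $L^{p'}$. The result covers all $1<p<\infty$, all $\alpha>0$, and periodic profiles $g$ that are only lower semicontinuous. We also prove an error estimate with corrector for arbitrary non-periodic profiles. It yields a necessary and sufficient condition for convergence to a given one-dimensional equation.
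\end{abstract}

\noindent\emph{Keywords:} $p$-Laplacian, Thin domains, Oscillatory boundary, Homogenization, Optimal error estimates.\\
2020 \emph{Mathematics Subject Classification.} 35B27, 35B25, 35J92.

\section{Introduction}

Consider the thin domains
\begin{equation}\label{domain}
R^\eps=\{(x,y)\in\R^2:\ 0<x<1,\ 0<y<\eps g(x/\eps^\alpha)\},
\end{equation}
where $\alpha>0$ and $g$ is lower semicontinuous and $L$-periodic, with $0<g_0=\min g$ and $g_1=\sup g<\infty$. Combs and domains with slits are allowed. We assume that $g$ is not almost everywhere equal to a constant. Given $1<p<\infty$ and $f\in L^{p'}(R^\eps)$, where $p'=p/(p-1)$, let $u_\eps\in W^{1,p}(R^\eps)$ be the weak solution of
\begin{equation}\label{problem}
-\Delta_pu_\eps+|u_\eps|^{p-2}u_\eps=f\ \text{ in }R^\eps,\qquad |\nabla u_\eps|^{p-2}\partial_nu_\eps=0\ \text{ on }\partial R^\eps .
\end{equation}

Arrieta, Nakasato and Pereira \cite{ANP} identified the limit of \eqref{problem} as $\eps\to0$. It is
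\begin{equation}\label{limit}
-q\,(|u'|^{p-2}u')'+|u|^{p-2}u=\hat f/\av g\ \text{ in }(0,1),\qquad u'(0)=u'(1)=0,
\end{equation}
where $\av\cdot$ is the mean over a period and $\hat f(x)=\eps^{-1}\int f(x,y)\,dy$. To describe $q$, let $Y^*=\{0<y_1<L,\ 0<y_2<g(y_1)\}$ and, for $0<\lambda<\infty$,
\begin{equation}\label{qlambda}
q(\lambda)=\min_{\chi\text{ periodic in }y_1}\frac1{|Y^*|}\int_{Y^*}\big(|1+\partial_{y_1}\chi|^2+\lambda^{-2}|\partial_{y_2}\chi|^2\big)^{p/2}dy_1dy_2.
\end{equation}
Put also $q(0)=\av g^{-1}\av{g^{1-p'}}^{1-p}$ and $q(\infty)=g_0/\av g$. Then $q$ is $q(0)$, $q(1)$ or $q(\infty)$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

The theorems of \cite{ANP} give convergence without a rate. Our aim is to find the exact order of the error
\[
E_\eps=\sup\big\{\tn{u_\eps-u}_p:\ \tn f_{p'}\le1\big\},\qquad \tn\varphi_s=\eps^{-1/s}\|\varphi\|_{L^s(R^\eps)}.
\]
In this definition $u$ solves \eqref{limit} with the same $f$, since replacing $\hat f$ by a weak limit would rule out any uniform rate. For $p=2$, $E_\eps$ is the norm of the difference of the resolvents. We write $A\asymp B$ when $cB\le A\le CB$ with positive constants, and we set
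\[
\theta=\min\Big\{1,\frac1{p-1}\Big\},\qquad
\nu=\min\Big\{2,\frac1{p-1}\Big\}\ \text{ if }p\ne2,\qquad \nu=2\ \text{ if }p=2.
\]
Theorems \ref{thmres}, \ref{thmweak} and \ref{thmstrong} state that, for all small $\eps$,
\begin{equation}\label{main}
E_\eps\asymp
\begin{cases}
\eps^{\alpha\theta}+\Theta_g(\eps^{1-\alpha}),&0<\alpha<1,\\
\eps^\theta,&\alpha=1,\\
\eps^{\alpha-1}+\eps^\nu,&\alpha>1.
\end{cases}
\end{equation}
The function $\Theta_g$ does not depend on $p$. It is defined through the Lipschitz envelopes $g_\lambda(x)=\inf_t\{g(t)+|x-t|/\lambda\}$ by
\begin{equation}\label{Theta}
\Theta_g(\lambda)=\av{g-g_\lambda}+\int_0^1\av{|g_\lambda(\cdot+\lambda s)-g_\lambda|^2}\,\frac{ds}{s^2}.
\end{equation}
It is of order $\lambda^2$ for Lipschitz profiles and of order $\lambda$ for step profiles. In general it tends to zero, but it may do so arbitrarily slowly. The jump of $\nu$ at $p=2$ is a nonlinear effect: a small vertical flux changes the horizontal conductivity unless the equation is linear.

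We also remove periodicity. Theorem \ref{thmgeneral} shows that, for \emph{every} lower semicontinuous profile with values in $[g_0,g_1]$, the solution and its corrected gradient are within $C\eps^\theta$ of those of a one-dimensional problem. The constant depends only on $p$, $g_0$ and $g_1$. Corollary \ref{criterion} then characterizes the families of profiles that lead to a given limit equation.

Let us compare with earlier work. For the Laplacian, the limit problems go back to \cite{HR,ACPS,AP,AV}. The results of \cite{ANP} were extended to locally periodic profiles in \cite{NP1} and to higher dimensions in \cite{NP2}. Those extensions are qualitative, as are the $\Gamma$-convergence results for thin films in \cite{BFF,AB}. The closest quantitative result is due to Pereira and Silva \cite{PS}. For $p=2$, $\alpha=1$, $g\in C^1$ and $f\in W^{2,\infty}(0,1)$, they bound the $H^1$ error of the first order expansion by $C\eps^{1/2}$. See also \cite{MP} for error bounds in smooth resonant geometries with a linear principal part. In \cite{AV2,BV} the Laplacian is reduced to a one-dimensional equation when the slope of the boundary tends to zero uniformly. Expansions of the effective coefficient for $p=2$ appear in the physics literature \cite{MGD}. Rates for periodic operators of $p$-Laplace type in a fixed domain are obtained in \cite{WXZ}, under additional structural assumptions. We know of no earlier rate for \eqref{problem} with $p\neq2$, and of no two-sided estimate like \eqref{main} for any $p$.

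The proofs adapt several known ideas. We compose the limit solution with a $p$-harmonic coordinate, as is done with harmonic coordinates in linear homogenization \cite{Koz,OZ}. We measure the error by a duality gap, following Prager and Synge \cite{PrS}; see \cite{RSS} for linear problems in thin domains. The case $\alpha>1$ also uses exponential weights of Saint-Venant type and the De Giorgi--Stampacchia iteration \cite{KS}.

Section \ref{secbasic} collects the tools, and Section \ref{secgeneral} treats arbitrary profiles. Section \ref{secperiodic} contains the estimates shared by the three periodic cases. These cases are completed in Sections \ref{secres}, \ref{secweak} and \ref{secstrong}.

\section{Notations and Basic Facts}\label{secbasic}

In this section and the next, $0<\eps\le1$ and $h:\R\to[g_0,g_1]$ is any lower semicontinuous function of period $\ell>0$. We set
\[
\Omega=\{0<y<\eps h(x)\},\qquad R^\eps=\Omega\cap\{0<x<1\},\qquad S=\{0<y<\eps g_0\}.
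\]
The constants $c,C$ do not depend on $\eps$, $h$ or $\ell$. Periodicity is therefore no restriction: any lower semicontinuous $h:(0,1)\to[g_0,g_1]$ extends with period $1$ once we put $h(0)=g_0$.

Let $d\mu=\eps^{-1}dx\,dy$. Integrals in $d\mu$ are over $R^\eps$ unless another set is indicated. We use the vertical averages
\[
\hat\varphi(x)=\frac1\eps\int_0^{\eps h(x)}\varphi\,dy,\qquad \bar\varphi(x)=\frac1{\eps g_0}\int_0^{\eps g_0}\varphi\,dy .
\]
For a Sobolev function $\varphi$, on almost every vertical segment,
\begin{equation}\label{poincare}
|\varphi-\bar\varphi|\le\eps\,\widehat{|\partial_y\varphi|}.
\end{equation}

For scalars and vectors, put $a(\xi)=|\xi|^{p-2}\xi$, so that $a^{-1}(\zeta)=|\zeta|^{p'-2}\zeta$. Put also
\[
N(\xi)=|\xi|^{p/2-1}\xi,\qquad G(\xi,\zeta)=\tfrac1p|\xi|^p+\tfrac1{p'}|\zeta|^{p'}-\xi\cdot\zeta\ge0.
\]
With $\zeta_i=a(\xi_i)$, the following equivalences are standard (see \cite{DE}):
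\begin{equation}\label{algebra}
\begin{aligned}
G(\xi_1,\zeta_2)&\asymp(\zeta_1-\zeta_2)\cdot(\xi_1-\xi_2)\asymp|\zeta_1-\zeta_2|\,|\xi_1-\xi_2|\asymp|N(\xi_1)-N(\xi_2)|^2\\
&\asymp(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|^2\asymp(|\zeta_1|+|\zeta_2|)^{p'-2}|\zeta_1-\zeta_2|^2 .
\end{aligned}
\end{equation}
For fields with $\tn{\xi_i}_p\le C$, H\"older's inequality gives
\begin{equation}\label{gap}
\tn{\xi_1-\xi_2}_p^{\max\{2,p\}}\le C\int G(\xi_1,\zeta_2)\,d\mu\le C\tn{\zeta_1-\zeta_2}_{p'}^{1+\theta}.
\end{equation}
Note that $1+\theta=\min\{2,p'\}=\theta\max\{2,p\}$.

The solution $u_\eps$ minimizes $J_f(w)=\int(\frac1p|\nabla w|^p+\frac1p|w|^p-fw)\,d\mu$. We write
\[
\I(f)=-\min J_f=\frac1{p'}\int fu_\eps\,d\mu.
\]
The map $f\mapsto u_\eps$ is homogeneous of degree $p'-1$, and $\tn{u_\eps}_p^p+\tn{\nabla u_\eps}_p^p\le\tn f_{p'}^{p'}$. In all upper bounds we may thus assume $\tn f_{p'}\le1$. A pair $(\Sigma,\psi)$ in $L^{p'}$ is \emph{admissible} for $f$ if
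\[
\int(\Sigma\cdot\nabla\varphi+\psi\varphi)\,d\mu=\int f\varphi\,d\mu\qquad\text{for all }\varphi\in W^{1,p}(R^\eps).
\]

\begin{lemma}\label{duality}
If $w\in W^{1,p}(R^\eps)$ and $(\Sigma,\psi)$ is admissible for $f$, then
\begin{gather}
-J_f(w)\le\I(f)\le\frac1{p'}\int(|\Sigma|^{p'}+|\psi|^{p'})\,d\mu,\label{twosided}\\
\int\big[G(\nabla w,a(\nabla u_\eps))+G(w,a(u_\eps))\big]d\mu\le\int\big[G(\nabla w,\Sigma)+G(w,\psi)\big]d\mu.\label{PSy}
\end{gather}
\end{lemma}
\begin{proof}
The right side of \eqref{PSy} equals $J_f(w)+\frac1{p'}\int(|\Sigma|^{p'}+|\psi|^{p'})d\mu$. It is nonnegative for $w=u_\eps$, which gives \eqref{twosided}. The pair $(a(\nabla u_\eps),a(u_\eps))$ is admissible and attains the upper bound in \eqref{twosided}. This gives \eqref{PSy}.
\end{proof}

The next lemma builds fluxes without any regularity of $h$.

\begin{lemma}\label{flux}
Let $\varphi\in W^{1,p}(R^\eps)$.

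{\rm(a)} Let $f_0\in L^{p'}(R^\eps)$ and $F\in W_0^{1,p'}(0,1)$ satisfy $F'=-\hat f_0$. Put $b=-\int_0^y(f_0+g_0^{-1}F'1_S)$. Then $|b|\le2\eps\widehat{|f_0|}$ and
\[
\int(g_0^{-1}F1_Se_1+be_2)\cdot\nabla\varphi\,d\mu=\int f_0\varphi\,d\mu .
\]

{\rm(b)} Let $\bk=(k_1,k_2)\in L^{p'}$ satisfy $\hat k_1=0$, and let $\omega(x)$ be Lipschitz. Put $\Psi=\int_0^yk_1$ and $\bk^\omega=\omega\bk-\omega'\Psi e_2$. Then
\[
\int\bk^\omega\cdot\nabla\varphi\,d\mu=\int\bk\cdot\nabla(\omega\varphi)\,d\mu.
\]
The same identity holds on $\Omega$ when $\omega$ has compact support.
\end{lemma}
\begin{proof}
Both $b$ and $\Psi$ vanish at the two ends of almost every vertical segment. Integrate by parts along these segments and, in (a), along the horizontal segments of $S$.
\end{proof}

Given measurable $m,\rho:(0,1)\to[\Lambda^{-1},\Lambda]$, we write the one-dimensional problem as the system
\begin{equation}\label{oneD}
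u'=\rho\,a^{-1}(\sigma),\qquad\sigma'=m\,a(u)-\hat f,\qquad\sigma(0)=\sigma(1)=0 .
\end{equation}
It has a unique solution, obtained by minimization. Testing with $u$ shows that $\|u\|_{W^{1,\infty}}+\|\sigma\|_{W^{1,p'}}\le C$ when $\tn f_{p'}\le1$. Here and below, constants may depend on $\Lambda$. Equation \eqref{limit} corresponds to $m=\av g$ and $\rho=\rho_*:=(\av gq)^{1-p'}$.

\begin{lemma}\label{stability}
Let $m,\rho$ be constants and let $(u,\sigma)$ solve \eqref{oneD}. Let $F$ be continuous with $F(0)=F(1)=0$, let $U'=\rho a^{-1}(F)$, and suppose $|U|+|F|\le C$. Assume that, for some $\eta,\eta'\ge0$ and all $s<t$,
\[
\int_s^tm\,a(U-\eta)-\eta'\le F(t)-F(s)+\int_s^t\hat f\le\int_s^tm\,a(U+\eta)+\eta'.
\]
Then $\|U-u\|_\infty\le C(\eta+\eta'^{\,\theta})$. In particular, the solution of \eqref{oneD} is a Lipschitz function of the constant $\rho$, with values in $L^\infty$.
\end{lemma}
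\begin{proof}
Put $Z=F-\sigma$. Then $(U-u)'$ has the sign of $Z$, and $|(U-u)'|\le C|Z|^\theta$. Suppose $K=\max(U-u)>4\eta$. Let $(s,t)$ be a component of $\{U-u>K/2\}\cap(0,1)$ whose closure contains a maximum point. Then $Z(s)\ge0\ge Z(t)$. For $s\le s'<t'\le t$,
\[
Z(t')-Z(s')\ge m\int_{s'}^{t'}\big[a(u+K/4)-a(u)\big]-\eta'\ge cK^{1/\theta}(t'-s')-\eta'.
\]
Hence $|Z|\le\eta'$ on $[s,t]$ and $cK^{1/\theta}(t-s)\le\eta'$. If $(s,t)=(0,1)$, the second inequality gives $K\le C\eta'^{\,\theta}$. Otherwise $U-u=K/2$ at an endpoint, and the first inequality gives the same bound. The minimum is treated symmetrically.

If $(\tilde u,\tilde\sigma)$ is the solution for $\tilde\rho$, apply this to $(U,F)=(\rho\tilde u/\tilde\rho,\tilde\sigma)$, with $\eta=C|\rho-\tilde\rho|$ and $\eta'=0$.
\end{proof}

\section{Thin domains with an arbitrary profile}\label{secgeneral}

A function on $\Omega$ is called periodic if it is $\ell$-periodic in $x$ and belongs to $W^{1,p}(\Omega\cap\{s<x<t\})$ for all $s<t$. This is also the meaning of periodicity in \eqref{qlambda}. Define
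\begin{equation}\label{cell}
A=\min_{\chi\text{ periodic}}\big\langle\widehat{|e_1+\nabla\chi|^p}\big\rangle\in[g_0,g_1].
\end{equation}
A minimizer exists by \eqref{poincare} and Poincar\'e's inequality for $\bar\chi$. We normalize it by $\bar\chi(0)=0$ and put
\[
v=A^{1-p'}(x+\chi),\qquad\bj=a(\nabla v),\qquad r(x)=\widehat{|\nabla v|^p},\qquad r_\eps(x)=\frac1\eps\int_x^{x+\eps}r .
\]
The Euler--Lagrange equation, applied to the periodization of $\varphi$, gives
\begin{equation}\label{EL}
\int_\Omega\bj\cdot\nabla\varphi\,d\mu=0\quad\text{for all }\varphi\in W^{1,p}(\Omega)\text{ with bounded support}.
\end{equation}
Test functions $\varphi(x)$ show that $\hat j_1$ is constant. Testing the periodic equation with $\chi$ determines this constant, and we get
\begin{equation}\label{unit}
\hat j_1=1,\qquad\av r=A^{1-p'},\qquad r\ge h^{1-p'}.
\end{equation}
The last inequality follows from the first identity by H\"older's inequality. Thus $v$ is the potential that drives a unit current through the channel, and $r$ is the resistance per unit length.

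\begin{lemma}\label{potential}
We have $r_\eps\le C$ and $|v-\int_0^xr|\le C\eps$ almost everywhere in $\Omega$.
\end{lemma}
\begin{proof}
The field $\bk=\bj-g_0^{-1}1_Se_1$ also satisfies \eqref{EL}, and $\hat k_1=0$. Lemma \ref{flux}(b) gives $\int_\Omega\bk^\omega\cdot\nabla v\,d\mu=0$. Since $r\ge c$, H\"older's inequality yields $\widehat{|\Psi\partial_yv|}\le C_0\eps r$. Therefore
\begin{equation}\label{weighted}
\Big|\int_\R\omega(r-\bar v')\,dx\Big|\le C_0\eps\int_\R|\omega'|r\,dx .
\end{equation}
By truncation and the periodicity of $r$, we may take $\omega=\exp(-|x-x_0|/(2C_0\eps))$. As $|\bar v'|\le Cr^{1/p}$, we obtain $\int\omega r\le C\int\omega r^{1/p}$. Hence $\int\omega r\le C\eps$ and $r_\eps\le C$. Next take $\omega=(1-\operatorname{dist}(\cdot,[s,t])/\eps)_+$ in \eqref{weighted}. This gives $|\bar v(t)-\bar v(s)-\int_s^tr|\le C\eps$.

Given $x_0$, choose $x_1\in(x_0-2\eps,x_0-\eps)$ and $x_2\in(x_0+\eps,x_0+2\eps)$ such that $r(x_i)\le C$ and \eqref{poincare} holds at $x_i$. Then $|v-\bar v(x_0)|\le C\eps$ on the two vertical segments. The functions $(\pm(v-\bar v(x_0))-C\eps)_+1_{\{x_1<x<x_2\}}$ belong to $W^{1,p}(\Omega)$. Testing \eqref{EL} with them shows that they vanish. So $|v-\bar v|\le C\eps$ in $\Omega$.
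\end{proof}

\begin{theorem}\label{thmgeneral}
Let $m,\rho:(0,1)\to[\Lambda^{-1},\Lambda]$ be measurable, let $(u,\sigma)$ solve \eqref{oneD}, and put
\[
d=\eps+\sup_{0<x<1}\Big|\int_0^x(h-m)\Big|+\sup_{0<x<1}\Big|\int_0^x(r-\rho)\Big|.
\]
There is $C=C(p,g_0,g_1,\Lambda)$ such that, for all $f\in L^{p'}(R^\eps)$,
\[
\tn{u_\eps-u}_p+\tn{\nabla u_\eps-a^{-1}(\sigma)\nabla v}_p\le Cd^{\,\theta}\tn f_{p'}^{p'-1}.
\]
For every profile $h$, the choice $m=h$, $\rho=r_\eps$ gives $d\le C\eps$, with $\Lambda$ and $C$ depending only on $p,g_0,g_1$.
\end{theorem}
\begin{proof}
The last assertion follows from \eqref{unit} and Lemma \ref{potential}. To prove the estimate, we construct $w$ and $(\Sigma,\psi)$ for which the right side of \eqref{PSy} is small. Note that $d\le C$.

Outside $(0,1)$, put $m=\rho=1$ and $\sigma=0$, and extend $u$ by constants. Define $X(x,y)$ and $T(x)$ by
\[
\int_0^X\rho=v,\qquad\int_0^Tm=\int_0^xh.
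\]
By Lemma \ref{potential}, $|X-x|+|T-x|\le Kd$ in $R^\eps$ for some constant $K$. Let $w=u(X)$. As a function of $v$, it is $C^1$ with derivative $a^{-1}(\sigma(X))$. Hence
\[
a(\nabla w)=\sigma(X)\,\bj,\qquad|w-u|\le Cd .
\]

Let $\psi=a(u(T))+c_0$ and $\sigma^*(x)=\int_0^x(h\psi-\hat f)$, with the constant $c_0$ chosen so that $\sigma^*(1)=0$. Since $\int_0^xh\,a(u(T))=\int_0^{T(x)}m\,a(u)$, we have $|c_0|+|\sigma^*-\sigma|\le Cd$. Let $b$ be given by Lemma \ref{flux}(a) for $f_0=f-\psi$ and $F=\sigma^*$. Then $\tn b_{p'}\le C\eps$.

Partition $(0,1)$ into equal intervals $I$ with $\eps/2\le|I|\le\eps$, and let $\tilde\sigma$ be the piecewise affine interpolant of $\sigma$. With $\bk=\bj-g_0^{-1}1_Se_1$, set
\[
\Sigma=g_0^{-1}\sigma^*1_Se_1+be_2+\bk^{\tilde\sigma}.
\]
If $\varphi\in W^{1,p}(R^\eps)$, then $\tilde\sigma\varphi$ extended by zero belongs to $W^{1,p}(\Omega)$. So $(\Sigma,\psi)$ is admissible, by \eqref{EL} and Lemma \ref{flux}. Moreover,
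\[
\Sigma-a(\nabla w)=g_0^{-1}(\sigma^*-\tilde\sigma)1_Se_1+(\tilde\sigma-\sigma(X))\bj+(b-\tilde\sigma'\Psi)e_2 .
\]
Let $o_I$ be the integral of $|\sigma'|$ over the $Kd$-neighborhood of $I$. For $x\in I$,
\[
|\tilde\sigma-\sigma|+|\sigma(X)-\sigma|+\eps|\tilde\sigma'|\le Co_I.
\]
H\"older's inequality gives $\sum_I|I|o_I^{p'}\le Cd^{p'}$. Lemma \ref{potential} gives $\int_{\{x\in I\}}(|\bj|^{p'}+|\Psi/\eps|^{p'})d\mu\le C|I|$. Consequently
\begin{equation}\label{fluxerror}
\tn{\Sigma-a(\nabla w)}_{p'}+\tn{(\sigma(X)-\sigma)\bj}_{p'}\le Cd,
\end{equation}
and $\int G(\nabla w,\Sigma)d\mu\le Cd^{1+\theta}$ by \eqref{gap}.

For the term of order zero, we claim that $\|N(u)\|_{H^1(0,1)}\le C$. This is clear for $p\ge2$. For $p<2$ we have $|u'|^2\le Cu'\sigma$. With $\Phi_t(s)=\int_0^s(|s'|+t)^{p-2}ds'$,
\[
\int_0^1(|u|+t)^{p-2}|u'|^2\le C\int_0^1(\Phi_t(u))'\sigma=-C\int_0^1\Phi_t(u)\sigma'\le C,
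\]
and the claim follows as $t\to0$. By \eqref{algebra},
\[
G(w,\psi)\le C|N(u(X))-N(u(T))|^2+C|c_0|^{1+\theta}\le Cd\int_{x-Kd}^{x+Kd}|N(u)'|^2+Cd^{1+\theta}.
\]
Thus $\int G(w,\psi)d\mu\le Cd^{1+\theta}$.

Now \eqref{PSy} and \eqref{gap} give $\tn{u_\eps-w}_p+\tn{\nabla u_\eps-\nabla w}_p\le Cd^\theta$. Finally, $\tn{\nabla w-a^{-1}(\sigma)\nabla v}_p\le Cd^\theta$ by \eqref{fluxerror} and \eqref{gap}.
\end{proof}

\begin{corollary}\label{criterion}
Let $\eps\to0$ along a sequence, and let $h_\eps:(0,1)\to[g_0,g_1]$ be arbitrary lower semicontinuous profiles. Fix $m,\rho:(0,1)\to[\Lambda^{-1},\Lambda]$ and let $u$ solve \eqref{oneD}. Then $\sup_{\tn f_{p'}\le1}\tn{u_\eps-u}_p\to0$ if and only if $h_\eps\to m$ and $r_\eps\to\rho$ weakly$^*$ in $L^\infty(0,1)$.
\end{corollary}
\begin{proof}
Weak$^*$ convergence implies $d\to0$, which proves sufficiency. Conversely, let $(\tilde m,\tilde\rho)$ be a weak$^*$ limit of $(h_\eps,r_\eps)$ along a subsequence. Every $\hat f\in L^{p'}(0,1)$ is realized by $f=g_0^{-1}\hat f1_S$. Hence the systems \eqref{oneD} for $(m,\rho)$ and for $(\tilde m,\tilde\rho)$ have the same solution $u$ for every $\hat f$. Taking $\hat f=m$ gives $u=1$, so $\tilde m=m$. The two fluxes $\sigma$ then coincide as well. Choosing $\hat f$ so that $\sigma=\sin\pi x$ gives $\tilde\rho=\rho$.
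\end{proof}

\section{Estimates common to the periodic cases}\label{secperiodic}

We return to \eqref{domain} and put
\[
\delta=\eps^\alpha,\qquad h=g(\cdot/\delta),\qquad\ell=L\delta,\qquad\lambda=\eps/\delta .
\]
From now on, constants may depend on $g$ and $\alpha$, and $\eps$ is small. Rescaling \eqref{cell} gives $A=\av gq(\lambda)$. For $m=\av g$ and $\rho=\av r$, periodicity and Lemma \ref{potential} give $d\le C(\eps+\delta)$. Let $u_\lambda$ solve \eqref{limit} with $q(\lambda)$ in place of $q$. Theorem \ref{thmgeneral} and Lemma \ref{stability} yield
\begin{equation}\label{upper}
\tn{u_\eps-u_\lambda}_p\le C(\eps+\delta)^\theta,\qquad E_\eps\le C(\eps+\delta)^\theta+C|q(\lambda)-q| .
\end{equation}

For the lower bounds we compare $\I(f)$ with the limit energy
\begin{equation}\label{I0}
\I_0(f)=\frac1{p'}\int_0^1\hat fu=\max_\varphi\int_0^1\Big(\hat f\varphi-\frac{\av g}p\big(q|\varphi'|^p+|\varphi|^p\big)\Big)dx.
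\end{equation}
By homogeneity,
\begin{equation}\label{test1}
|\I(f)-\I_0(f)|\le E_\eps\tn f_{p'}^{p'}.
\end{equation}
We use the test data
\begin{gather*}
\sigma_1=\sin\pi x,\qquad u_1=1+\rho_*\int_0^xa^{-1}(\sigma_1),\qquad I_1=\frac1{p'}\int_0^1\big(\rho_*\sigma_1^{p'}+\av gu_1^p\big),\\
f_1=a(u_1)-g_0^{-1}\sigma_1'1_S,\qquad f_2=\eps^{-1}\cos\Big(\frac{\pi y}{\eps g_0}\Big)1_S .
\end{gather*}
The function $u_1$ solves \eqref{limit} with $\av ga(u_1)-\sigma_1'$ in place of $\hat f$. This differs from $\hat f_1$ by $O(\delta)$ in the dual of $W^{1,p}(0,1)$. So the solution of \eqref{limit} for $f_1$ tends to $u_1$ in $W^{1,p}$, and $\I_0(f_1)=I_1+O(\delta)$. Also $\hat f_2=0$ and $\tn{f_2}_{p'}\le C/\eps$. With $B(s)=-\frac{g_0}\pi\sin(\pi s/g_0)$, the pair
\begin{equation}\label{pair}
\Sigma=\big(g_0^{-1}\sigma_1e_1+tB(y/\eps)e_2\big)1_S,\qquad\psi=a(u_1)
\end{equation}
is admissible for $f_1+tf_2$.

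The derivatives of the convex functionals $\I$ and $\I_0$ are the corresponding solutions. Integrate them along the segment from $tf_2$ to $f_1+tf_2$ and use $\hat f_2=0$. For fixed $t>0$ this gives
\begin{equation}\label{test2}
|\I(f_1+tf_2)-\I(tf_2)-I_1|\le C_t\,\eps^{1-p'}E_\eps+C\delta .
\end{equation}

\begin{proposition}\label{lower}
{\rm(a)} If $\alpha\le1$, then $E_\eps\ge c\delta$. {\rm(b)} If $p>2$, then $E_\eps\ge c\eps^{p'-1}$ for every $\alpha$.
\end{proposition}
\begin{proof}
(a) Restricting \eqref{qlambda} to functions of $y_1$ gives $q(\lambda)\le q(0)$. Jensen's inequality gives $q(0)<1$, because $g$ is not almost everywhere constant. Hence $q<1$.

Suppose that $E_\eps=o(\delta)$ along a sequence, and take $f=f_1$. Then
\[
\int|\nabla u_\eps|^pd\mu=\int(f_1u_\eps-|u_\eps|^p)\,d\mu\to\av g\,q\int_0^1|u_1'|^p .
\]
Let $\zeta\in C_c^\infty((0,1)\times Y^*)$ be extended periodically, and put $\zeta_\eps=\zeta(x,x/\delta,y/\eps)$. An integration by parts gives $\int\partial_x(u_\eps-u)\zeta_\eps\,d\mu=O(E_\eps/\delta)\to0$. By Young's inequality,
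\[
\lim\frac1p\int|\nabla u_\eps|^pd\mu\ge\frac1L\int_{(0,1)\times Y^*}\Big(u_1'\zeta-\frac{|\zeta|^{p'}}{p'}\Big).
\]
The supremum over $\zeta$ of the right side is $\frac1p\av g\int|u_1'|^p$. Hence $q\ge1$, a contradiction.

(b) Use \eqref{twosided} with the pair \eqref{pair} to bound $\I(f_1+tf_2)$ from above. Use it with $w=\int_0^{\min\{y,\eps g_0\}}a^{-1}(tB(s/\eps))ds$ to bound $\I(tf_2)$ from below. We obtain
\begin{multline*}
\I(f_1+tf_2)-\I(tf_2)\le\frac1{p'}\int_0^1\!\!\int_0^{g_0}\Big[\big(g_0^{-2}\sigma_1^2+t^2B(s)^2\big)^{p'/2}-|tB(s)|^{p'}\Big]ds\,dx\\
+\frac{\av g}{p'}\int_0^1u_1^p+C\delta+C_t\eps^p .
\end{multline*}
Since $p'<2$, the bracket is bounded by $(\sigma_1/g_0)^{p'}$ and tends to zero almost everywhere as $t\to\infty$. For a large fixed $t$ and small $\eps$, the right side is therefore at most $I_1-c$. Now apply \eqref{test2}.
\end{proof}

\section{The resonant case: $\alpha=1$}\label{secres}

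\begin{theorem}\label{thmres}
If $\alpha=1$, then $E_\eps\asymp\eps^\theta$. Moreover, if $\chi$ is a minimizer in \eqref{qlambda} for $\lambda=1$, then
\[
\tn{\nabla u_\eps-u'(x)\,(e_1+\nabla\chi)(x/\eps,y/\eps)}_p\le C\eps^\theta\tn f_{p'}^{p'-1}.
\]
\end{theorem}
\begin{proof}
Here $q=q(\lambda)$ and $\rho_*=\av r$. Both upper bounds follow from Theorem \ref{thmgeneral} with $d\le C\eps$. The lower bound is Proposition \ref{lower}(a) for $p\le2$, and Proposition \ref{lower}(b) for $p>2$.
\end{proof}

\begin{remark}
The corrector above is the one of \cite{ANP}. Theorem \ref{thmres} also shows that the exponent $\theta$ in Theorem \ref{thmgeneral} cannot be improved for any $p$.
\end{remark}

\section{The weak oscillation case: $\alpha<1$}\label{secweak}

\begin{theorem}\label{thmweak}
If $0<\alpha<1$, then $E_\eps\asymp\eps^{\alpha\theta}+\Theta_g(\eps^{1-\alpha})$.
\end{theorem}

The function $\Theta_g$ enters through the following estimate for the cell problem.

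\begin{proposition}\label{geometry}
For $0<\lambda\le1$ we have $q(0)-q(\lambda)\asymp\Theta_g(\lambda)$. Moreover, $\Theta_g(\lambda)\to0$ as $\lambda\to0$.
\end{proposition}
\begin{proof}
By scaling, we may work in the channel with $\eps=1$ and $h(x)=g(\lambda x)$. Put $r_0=\av{h^{1-p'}}$. By \eqref{unit}, $q(0)-q(\lambda)\asymp\av r-r_0$. For a periodic $1$-Lipschitz function $k$ with $g_0\le k\le h$, write
\[
\Delta_sk=k(\cdot+s)-k,\qquad n(s)=s^{-1}\av{|\Delta_sk|^2}^{1/2},\qquad[k]^2=\int_0^1n(s)^2ds .
\]
For the largest such function, $k=g_\lambda(\lambda\,\cdot)$, we have $\Theta_g(\lambda)=\av{h-k}+[k]^2$.

\emph{Upper bound.} Let $k$ be any function as above, and let $k_s(x)=s^{-1}\int_x^{x+s}k$. Both partial derivatives of $k_s(x)$ are bounded by $1$. Put $\kappa=\min\{1,g_0/2\}$ and $K(x,t)=t\,k_{\kappa(1-t)}(x)$ for $0<t<1$. Then $\partial_tK\ge g_0/2$, so $(x,t)\mapsto(x,K)$ is a bi-Lipschitz map onto $\{0<y<k\}$.

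Regard $t$ as a function of $(x,y)$. Let $\bj^*=(\partial_yt,-\partial_xt)$ for $y<k$, and $\bj^*=0$ elsewhere. This field has unit flux. It is orthogonal to periodic gradients, because $t$ is constant on $y=0$ and on $y=k$. Thus $\av r=\av{\widehat{\bj^*\cdot\nabla v}}$, and H\"older's inequality gives
\begin{align*}
\av r\le\av{\widehat{|\bj^*|^{p'}}}&=\Big\langle\int_0^1(1+|\partial_xK|^2)^{p'/2}(\partial_tK)^{1-p'}dt\Big\rangle\\
&\le\av{k^{1-p'}}+C\int_0^1\big\langle|\partial_xK|^2+|\partial_tK-k|^2\big\rangle dt.
\end{align*}
The linear term of the Taylor expansion vanishes because $\int_0^1\partial_tK\,dt=k$. In the mean square norm, $\partial_xk_s$ is bounded by $n(s)$, while $k_s-k$ and $\partial_sk_s$ are bounded by $s^{-1}\int_0^sn$. Hardy's inequality yields
\begin{equation}\label{geomup}
\av r-r_0\le C\big(\av{h-k}+[k]^2\big).
\end{equation}
This proves the upper bound. Taking $k=g_{\lambda_0}(\lambda\,\cdot)$ with $\lambda_0\ge\lambda$ gives $q(0)-q(\lambda)\le C\av{g-g_{\lambda_0}}+C(\lambda/\lambda_0)^2$. Since $g_{\lambda_0}\uparrow g$ as $\lambda_0\downarrow0$, we conclude that $q(\lambda)\to q(0)$.

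\emph{Lower bound.} Now let $k=g_\lambda(\lambda\,\cdot)$. For periodic $\phi$ and $0<\tau\le1$, put $w=\int_0^xh^{1-p'}+\tau\phi$. Then $r_0=\av{\widehat{\bj\cdot\nabla w}}\le\frac1{p'}\av r+\frac1p\av{\widehat{|\nabla w|^p}}$. Expanding the last term in $\tau$, we find
\begin{equation}\label{firstvar}
\frac{\av r-r_0}{p'}\ge\tau\mathcal L(\phi)-C\tau^2\mathcal Q(\phi),
\end{equation}
where
\[
\mathcal L(\phi)=-\Big\langle\frac1h\int_0^h\partial_x\phi\,dy\Big\rangle,\qquad
\mathcal Q(\phi)=\Big\langle\int_0^h\big(|\nabla\phi|^2+|\nabla\phi|^{\max\{2,p\}}\big)dy\Big\rangle .
\]
We make two choices of $\phi$.

The set $\{k<h\}$ is open, and its components are bounded. The infimum defining $k(x)$ is attained at a point where $k=h$. Hence on each component $k(x)=k(x_c)-|x-x_c|$ for some $x_c$ in its closure. Over this component put
\[
\phi=-\operatorname{sgn}(x-x_c)\min\{|x-x_c|,(y-k(x))_+\},
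\]
and put $\phi=0$ over the set $\{k=h\}$. This function is locally Lipschitz in $\Omega$ and vanishes for $y<k$. For $y>k$ it satisfies $\partial_x\phi=-1$ and $|\partial_y\phi|\le1$. So \eqref{firstvar}, with a small fixed $\tau$, gives
\begin{equation}\label{partA}
\av r-r_0\ge c\av{h-k}.
\end{equation}

For the second choice, let $l=\log k$ and $\zeta_s(x)=\int_{x-s}^x\Delta_sl$. An integration by parts gives $\av{l'\zeta_s}=\av{|\Delta_sl|^2}\asymp s^2n(s)^2$. The functions $m_s=|\zeta_s'|/s+|\zeta_s|/s^2$ satisfy $m_s\le C$ and $\av{m_s^2}\le Cn(s)^2$. Fix $\beta\in C_c^\infty(-g_0,g_0)$ with $\beta(0)=1$ and $\int_0^\infty\beta=0$. For $s_0>0$ set
\[
\phi(x,y)=\int_{s_0}^1\zeta_s(x)\,\beta\Big(\frac{k(x)-y}s\Big)\frac{ds}{s^2}.
\]
Then $|\nabla\phi|\le C\int_{\{|k-y|/g_0<s<1\}}m_s\,ds/s$. Hardy's inequality in the variable $|k-y|$, together with $m_s\le C$, gives $\mathcal Q(\phi)\le C[k]^2$. Since $\int_0^k\phi\,dy=0$ for every $x$,
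\[
-\Big\langle\frac1k\int_0^k\partial_x\phi\,dy\Big\rangle=\av{l'\phi(\cdot,k)}\ge c\int_{s_0}^1n(s)^2ds.
\]
By the Cauchy--Schwarz inequality, the left side differs from $\mathcal L(\phi)$ by at most $C\av{h-k}^{1/2}[k]$. Let $s_0\to0$ in \eqref{firstvar} and take $\tau$ small. We get $\av r-r_0\ge c[k]^2-C\av{h-k}$, which with \eqref{partA} proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmweak}]
The upper bound follows from \eqref{upper} and Proposition \ref{geometry}.

Take $f=f_1$ and use its solution $u$ as a competitor in \eqref{I0}, written with $q(\lambda)$ in place of $q$. This gives
\[
\frac1{p'}\int_0^1\hat f_1(u_\lambda-u)\ge\frac{\av g}p\,(q(0)-q(\lambda))\int_0^1|u'|^p\ge c\,\Theta_g(\lambda).
\]
By \eqref{upper}, $E_\eps\ge c\Theta_g(\lambda)-C\delta^\theta$. It remains to prove that $E_\eps\ge c\delta^\theta$. For $p\le2$ this is Proposition \ref{lower}(a).

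Let $p>2$. Choose $\phi\in C_c^\infty(0,L)$ with $\av\phi=0$ and $\av{g^{1-p'}\phi}\ne0$, and extend it periodically. Put $\sigma_2=\delta a(\phi(x/\delta))$ on the complete periods contained in $[0,1]$, and $\sigma_2=0$ on the rest. The forcing term $f=-g_0^{-1}\sigma_2'1_S$ is uniformly bounded. The function $\rho_*\int_0^xa^{-1}(\sigma_2)$ is $O(\delta^{p'})$. Lemma \ref{stability}, with $F=\sigma_2$ and $\eta'=0$, then gives $\|u\|_\infty\le C\delta^{p'}$.

Suppose that $E_\eps=o(\delta^{p'-1})$ along a sequence. Let $(U,F)$ solve \eqref{oneD} with $m=h$ and $\rho=r_\eps$. Since $\eps=o(\delta)$, Theorem \ref{thmgeneral} gives $\|U\|_{L^p}=o(\delta^{p'-1})$. Hence $F-\sigma_2=\int_0^xh\,a(U)=o(\delta)$ uniformly.

Next, $r\ge h^{1-p'}$, and $\av r\to\av{g^{1-p'}}$ by Proposition \ref{geometry}. So $r-h^{1-p'}\to0$ in $L^1(0,1)$. As $\eps/\delta\to0$, the continuity of translations in $L^1$ shows that $r_\eps-h^{1-p'}\to0$ in $L^1(0,1)$ as well. Therefore, uniformly in $x$,
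\[
U(x)-U(0)=\int_0^xr_\eps a^{-1}(F)=\delta^{p'-1}\big(x\av{g^{1-p'}\phi}+o(1)\big).
\]
This contradicts the bound on $\|U\|_{L^p}$.
\end{proof}

\begin{remark}
If $g$ is Lipschitz, then $g_\lambda=g$ for small $\lambda$ and $\Theta_g(\lambda)\sim\lambda^2\av{|g'|^2}$. Thus $E_\eps\asymp\eps^{\min\{\alpha\theta,\,2-2\alpha\}}$. If $g$ is piecewise Lipschitz with at least one jump, then $\Theta_g(\lambda)\asymp\lambda$ and $E_\eps\asymp\eps^{\min\{\alpha\theta,\,1-\alpha\}}$.

Suppose instead that $g=g_0$ on a closed periodic set $K$ and $g=g_1$ elsewhere. Then
\[
\Theta_g(\lambda)\ge c\,|\{x\in(0,L):0<\operatorname{dist}(x,K)<c\lambda\}|.
\]
This tends to zero as slowly as we wish if $K\cap[0,L]$ consists of an interval and a suitable convergent sequence. So no rate holds for all profiles when $\alpha<1$.
\end{remark}

\section{The strong oscillation case: $\alpha>1$}\label{secstrong}

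\begin{theorem}\label{thmstrong}
If $\alpha>1$, then $E_\eps\asymp\eps^{\alpha-1}+\eps^\nu$.
\end{theorem}

Put $\gamma=\ell/\eps=L\eps^{\alpha-1}\le1$ and $\eta=\gamma+\eps^\nu$. In this case $\rho_*=g_0^{1-p'}$. Choose $x_*$ with $h(x_*)=g_0$, and let $\{x\}\in[0,\ell)$ be the remainder of $x-x_*$ modulo $\ell$. The lines $\{x\}=0$ meet $\Omega$ only inside $S$. Hence the staircase function
\[
\Xi(x,y)=x-\{x\}\min\{1,(y-\eps g_0)_+/\ell\}
\]
is locally Lipschitz in $\Omega$, with $|\Xi-x|\le\ell$ and $|\nabla\Xi|\le2$. It equals $x$ in $S$. Its gradient vanishes above the layer $D=\Omega\cap\{\eps g_0<y<\eps g_0+\ell\}$, and $\mu(D\cap R^\eps)\le\gamma$. Testing \eqref{cell} with $\Xi-x$ gives
\begin{equation}\label{qinf}
g_0\le A\le g_0+C\gamma .
\end{equation}

\begin{proof}[Proof of the lower bound]
By lower semicontinuity, there is an open interval $I\subset(0,L)$ with $\inf_Ig>g_0$. Take $0\le\zeta\in C_c^\infty(I\times\R)$ with $\zeta(\cdot,0)\not\equiv0$, and extend it periodically in the first variable. Put $Z=\delta\zeta(x/\delta,(y-\eps g_0)/\delta)$ over the complete periods in $[0,1]$, and $Z=0$ elsewhere. For small $\eps$ we have $Z\in C_c^\infty(R^\eps)$, $|\nabla Z|\le C$ and $\mu(\operatorname{supp}Z)\le C\gamma$. Moreover,
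\[
\int u_1'\,1_S\,\partial_yZ\,d\mu=\frac1\eps\int_0^1u_1'(x)Z(x,\eps g_0)\,dx\ge c\gamma .
\]
The pair $\big(g_0^{-1}\sigma_11_Se_1-\tau(\partial_yZ,-\partial_xZ),\,a(u_1)\big)$ is admissible for $f_1$. For $0<\tau\le1$, \eqref{twosided} and \eqref{algebra} give
\[
\I(f_1)\le I_1+C\delta-c\tau\gamma+C\tau^{1+\theta}\gamma.
\]
Fix a small $\tau$. Since $\delta=o(\gamma)$, \eqref{test1} yields $E_\eps\ge c\gamma$. With Proposition \ref{lower}(b), this settles $p>2$.

Let $p\le2$. Take $0\le\zeta_1\in C_c^\infty(0,1)$ with $\zeta_1\not\equiv0$. Take $\beta\in C_c^\infty(0,g_0)$ with $\int\beta=0$ and $\int\beta(s)\cos(\pi s/g_0)ds>0$. Extend $u_1$ by constants and put
\[
w=u_1(\Xi)+\tau\eps\,\zeta_1(x)\beta(y/\eps).
\]
For $\tau=0$ we have $-J_{f_1}(w)=I_1+O(\gamma)$. The terms of $J_{f_1}(w)$ that are linear in $\tau$ vanish, because $\int\beta=0$. The remainder is $O(\tau^2)$, because $u_1,u_1'\ge c$ on the support of $\zeta_1$. Also $\int f_2w\,d\mu=c_1\tau$ with $c_1>0$. Taking $\tau$ to be a small multiple of $t$, we obtain
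\begin{equation}\label{secondorder}
\I(f_1+tf_2)\ge I_1+ct^2-C\gamma,\qquad0\le t\le1.
\end{equation}
With $t=\eps$, \eqref{test1} gives $E_\eps\ge c\eps^2-C\gamma$. Since $E_\eps\ge c\gamma$, it follows that $E_\eps\ge c\eps^2$.

Finally, let $p<2$. The pair $(tB(y/\eps)1_Se_2,0)$ is admissible for $tf_2$, so $\I(tf_2)\le Ct^{p'}$ with $p'>2$. For a small fixed $t$, \eqref{secondorder} and \eqref{test2} give $E_\eps\ge c\eps^{p'-1}$.
\end{proof}

\begin{proof}[Proof of the upper bound]
For $p>2$ we have $\nu=\theta$, and the bound follows from \eqref{upper} and \eqref{qinf}. From now on let $p\le2$, so that $p'\ge2$. We need an estimate of higher order than Theorem \ref{thmgeneral}. We will extract a one-dimensional pair $(U,F)$ from the true solution and apply Lemma \ref{stability} to it. Write
\[
z=u_\eps,\qquad f_0=f-a(z),\qquad\Sigma=a(\nabla z),\qquad F=\widehat{\Sigma_1},\qquad\phi=\big(\widehat{|f_0|^{p'}}\big)^{1/p'}.
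\]
Test functions of $x$ alone show that $F\in W_0^{1,p'}(0,1)$ and $F'=-\hat f_0$. Also $|F'|\le C\phi$ and $\|\phi\|_{L^{p'}}\le2$. Extend $F$ and $\phi$ by zero, and put
\begin{gather*}
U=\bar z(0)+\int_0^xa^{-1}(F/g_0),\qquad\Sigma_0=g_0^{-1}F1_Se_1,\\
\Pi=\Sigma-\Sigma_0,\qquad\bd=\nabla z-a^{-1}(\Sigma_0),\qquad\E=|\Sigma_0|^{p'-2}|\Pi|^2+|\Pi|^{p'} .
\end{gather*}
Then $|U|+|F|\le C$. By \eqref{algebra}, $\bd\cdot\Pi\asymp\E$ and $|\bd|\le C(|\Sigma_0|^{p'-2}|\Pi|+|\Pi|^{p'-1})$. Let $b$ be given by Lemma \ref{flux}(a), so that $|b|\le C\eps\phi$. The field $\bk=\Pi-be_2$ satisfies $\hat k_1=0$ and is orthogonal to the gradients of all functions in $W^{1,p}(R^\eps)$.

\emph{Step 1: a local energy estimate.} Let $\omega=e^{-2\kappa|x-x_0|/\eps}$, with $\kappa\in(0,1)$ to be chosen. We have $\nabla[U(\Xi)]=a^{-1}(\Sigma_0)+\mathbf l$, where $\mathbf l=U'(\Xi)\nabla\Xi\,1_D$. Lemma \ref{flux}(b), applied to $z-U(\Xi)$, gives
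\[
\int\omega\,\bd\cdot\Pi\,d\mu=\int(\omega b+\omega'\Psi)\,d_2\,d\mu+\int\mathbf l\cdot\bk^\omega d\mu .
\]
Here $|\omega'\Psi|\le2\kappa\omega\eps^{-1}\int_0^y|\Pi|$, and $|\Sigma_0|$ is constant on the vertical segments of $S$. H\"older's inequality in $y$ therefore gives $\int|\omega'\Psi||\bd|\,d\mu\le C\kappa\int\omega\E\,d\mu$. We fix $\kappa$ so small that this term is absorbed. Young's inequality applied to the other terms yields
\begin{equation}\label{cacc}
\int\omega\E\,d\mu\le C\int_0^1\omega\Big(|F|^{p'-2}(\eps\phi)^2+(\eps\phi)^{p'}+\gamma\sup_{|t-x|\le\eps}|F(t)|^{p'}\Big)dx.
\end{equation}
Define
\[
H(x)=\Big(1+\frac1\eps\int_\R e^{-\kappa|x-t|/\eps}\phi(t)^{p'}dt\Big)^{1/p'},\qquad M=|F|+\eps H.
\]
Then $\|H\|_{L^{p'}(0,1)}\le C$ and $\eps\le M\le C$. By H\"older's inequality,
\begin{equation}\label{Fosc}
|F(t)-F(x)|\le C\eps H(x)\,(|t-x|/\eps)^{1/p}e^{\kappa|t-x|/(p'\eps)}.
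\end{equation}
In particular, $H$ and $M$ vary by at most a bounded factor on intervals of length $O(\eps)$. Inserting \eqref{Fosc} in \eqref{cacc}, we get for every $x_0\in[0,1]$
\begin{equation}\label{local}
\frac1\eps\int_{\{|x-x_0|<\eps\}}\E\,d\mu\le C\big(\eps^2H^2M^{p'-2}+\gamma M^{p'}\big)(x_0).
\end{equation}
If $p<2$, then $(\eps H)^2M^{p'-3}\le C(\eps H)^\nu$, because $\eps H\le M\le C$. Integrating \eqref{local} in $x_0$ thus gives
\begin{equation}\label{global}
\int\E\,d\mu\le C\eta\quad\text{if }p=2,\qquad\int\frac\E M\,d\mu\le C\eta\quad\text{if }p<2.
\end{equation}

\emph{Step 2: we show that $\|\bar z-U\|_\infty\le C\eta$.} Expanding $a^{-1}$ at $\Sigma_0$,
\[
\bar z'-U'=\overline{d_1}=(p'-1)|F/g_0|^{p'-2}\,\overline{\Pi_1}+\overline{\mathcal R}.
\]
The remainder $\mathcal R$ is zero if $p=2$. Otherwise $|\mathcal R|\le C(|F|+|\Pi|)^{p'-3}|\Pi|^2$ in $S$. Where $|F|+|\Pi|\ge\eps H$, this is at most $C\E/M$. Elsewhere it is at most $C(\eps H)^{p'-1}$. Hence $\|\overline{\mathcal R}\|_{L^1}\le C\eta$.

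For the linear term, fix $t\in(0,1)$ and let $\Phi'=|F|^{p'-2}1_{(0,t)}$. Since $\int\bk\cdot\nabla[\Phi(\Xi)]\,d\mu=0$ and $k_1=\Pi_1$,
\[
\Big|\int_0^t|F|^{p'-2}\,\overline{\Pi_1}\,dx\Big|\le C\int1_DM^{p'-2}(|\Pi|+|b|)\,d\mu\le C\eta .
\]
In the last inequality we used \eqref{global}, together with $|\Pi|\le1+\E$ if $p=2$ and $M^{p'-2}|\Pi|\le M^{p'-1}+\E/M$ if $p<2$.

\emph{Step 3: the vertical variation.} We claim that there is $Z\ge0$ such that
\begin{equation}\label{split}
|z-U|\le C\eta+C\eps^2|F|^{p'-2}H+Z,\qquad\int Z^pd\mu\le C\eta^2,
\end{equation}
where the middle term is omitted if $p=2$. For $p=2$ take $Z=|z-\bar z|$ and use \eqref{poincare}, \eqref{global} and Step 2. Let now $p<2$.

We first estimate the potential $v$. Put $G_0=G(\nabla v,g_0^{-1}1_Se_1)$. By \eqref{unit} and \eqref{qinf},
\[
\av{\widehat{G_0}}=\frac1{p'}\big(g_0^{1-p'}-\av r\big)\le C\gamma.
\]
By \eqref{algebra}, $|\nabla v|^p\le C(1_S+G_0)$ and $|\partial_yv|\le C(G_0^{1/2}+G_0^{1/p})$. So there is a vertical segment on which $v$ oscillates by at most $C\eps\sqrt\gamma$. Apply the maximum principle from the proof of Lemma \ref{potential} between this segment and its translate by $\ell$. Since $\eps\sqrt\gamma\le\eps^2+\gamma\le\eta$, we get
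\begin{equation}\label{vclose}
|v-\av rx|\le C\eta\quad\text{in }\Omega .
\end{equation}

Next, $|\partial_yz|\le C(M^{(p'-2)/2}\E^{1/2}+\E^{1/p})$. By \eqref{local}, the mean of $\widehat{|\partial_yz|}$ over an interval of length $\eps$ is at most $C(\eps HM^{p'-2}+\sqrt\gamma)$. Using \eqref{poincare} and Step 2, we can thus choose $0=t_0<\dots<t_n=1$, with $\eps\le t_{i+1}-t_i\le4\eps$, such that
\begin{equation}\label{sides}
|z-U|\le C(\eta+\eps^2HM^{p'-2})\quad\text{on the segments }x=t_i,\ 0<i<n.
\end{equation}

Fix a cell $Q=R^\eps\cap\{t_i<x<t_{i+1}\}$. Take $x_0=1$ if it is the last cell, and $x_0=t_i$ otherwise. Evaluate $H$ and $M$ at $x_0$, and put
\[
P=\eps^2HM^{p'-2},\qquad z_0=U(x_0)+U'(x_0)\big(v/\av r-x_0\big).
\]
The function $z_0$ satisfies \eqref{EL}, with $a(\nabla z_0)$ in place of $\bj$. In the first and last cells it is constant, because $F(0)=F(1)=0$. By \eqref{Fosc} and \eqref{vclose}, $|z_0-U|\le C(\eta+P)$ in $Q$. By \eqref{sides}, $|z-z_0|\le s_0:=C(\eta+P)$ on the sides of $Q$ that lie in $\{0<x<1\}$.

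For $s\ge s_0$ let $\varphi_s=(z-z_0-s)_+1_Q$, which belongs to $W^{1,p}(R^\eps)$. Let $A_s=\{\varphi_s>0\}$, and let $\|\cdot\|_r$ denote the $L^r$ norm on $Q$ for the measure $\eps^{-2}dx\,dy$. The function $\varphi_s$ vanishes on at least one side of $Q$. Sobolev's inequality in the rectangle $Q\cap S$ and \eqref{poincare} give
\begin{equation}\label{sob}
\|\varphi_s\|_p+\|\varphi_s1_S\|_{2p/(2-p)}\le C\eps\|\nabla\varphi_s\|_p .
\end{equation}
Test the equations for $z$ and $z_0$ with $\varphi_s$ and subtract. Using \eqref{algebra}, H\"older's inequality, \eqref{sob} and $\|f_0\|_{p'}\le CH$, we obtain
\[
\|\nabla\varphi_s\|_p^2\le C\big(\|1_{A_s}\nabla z_0\|_p+\|\nabla\varphi_s\|_p\big)^{2-p}\,\eps H\|\nabla\varphi_s\|_p .
\]
Let $\mathsf m_s=\eps^{-2}|A_s\cap S|$ and $Y(s)=\mathsf m_s^{(2-p)/p}$. The bounds for $G_0$ give $\|1_{A_s}\nabla z_0\|_p^p\le CM^{p'}(\mathsf m_s+\gamma)$. Therefore
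\begin{equation}\label{DG}
\eps\|\nabla\varphi_s\|_p\le C\big(PY(s)+\Gamma\big),\qquad\Gamma:=P\gamma^{(2-p)/p}+\eps^{p'}H^{p'-1}.
\end{equation}
By \eqref{sob} and Chebyshev's inequality, $(s'-s)Y(s')^{1/2}\le C(PY(s)+\Gamma)$ for $s'>s$.

Let $K$ be a large constant and $s_*=s_0+KP$. Suppose that $PY(s_*)>\Gamma$. Since $Y$ is nonincreasing, we then have $Y(s')\le(CP/(s'-s))^2Y(s)^2$ for $s_0\le s<s'\le s_*$. As $Y(s_0)\le C$, induction gives $Y(s_*-2^{-j}KP)\le4^{-j}Y(s_0)$ for all $j$, provided $K$ is large enough. So $Y(s_*)=0$, a contradiction. Hence $PY(s_*)\le\Gamma$, and \eqref{DG} and \eqref{sob} give $\|\varphi_{s_*}\|_p\le C\Gamma$. The same argument applies to $z_0-z$.

On $Q$ we have $P\le C\eps^2|F(x)|^{p'-2}H(x)+C\eps^{p'}H^{p'-1}$. Thus the first inequality in \eqref{split} holds with $Z=(|z-z_0|-s_*)_++C\eps^{p'}H^{p'-1}$ on each cell. Summing over the cells,
\[
\int Z^pd\mu\le C\int_0^1\big(\eps^{2p}\gamma^{2-p}H^p+\eps^{pp'}H^{p'}\big)dx\le C\eta^2,
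\]
because $\eps^2\le\eta$, $\gamma\le\eta$ and $pp'\ge4$.

\emph{Step 4: the term of order zero.} For $p<2$ let $\mathcal H=\{|F|^{p'-2}H>1\}$, and for $p=2$ let $\mathcal H=\emptyset$. We claim that every primitive $W$ of $a^{-1}(F/g_0)$ satisfies
\begin{equation}\label{whitney}
\int_{\mathcal H}|W|^{p-2}|F|^{p'-2}H\,dx\le C .
\end{equation}
For $j\in\mathbb Z$, consider the components $I$ of $\{2^{j-1}<|F|<2^{j+2}\}$ that meet $\{2^j\le|F|\le2^{j+1}\}$. As $j$ varies, these intervals cover $\{F\neq0\}$ with overlap at most three. Put $H_I=\|H+\phi\|_{L^{p'}(I)}$. Since $F(0)=F(1)=0$, the function $F$ varies by at least $2^{j-1}$ on $I$. Hence $2^j\le C|I|^{1/p}H_I$.

On $I$ the function $W$ is monotone with $|W'|\ge c2^{j(p'-1)}$. So $|W|^{p-2}|F|^{p'-2}\le C|x-x_I|^{p-2}$ for some $x_I\in\overline I$. Chebyshev's inequality gives $|\mathcal H\cap I|\le C(2^{j(p'-2)}H_I)^{p'}$. As $p(p-2)+1=(p-1)^2>0$, H\"older's inequality yields
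\[
\int_{\mathcal H\cap I}|x-x_I|^{p-2}H\le C|\mathcal H\cap I|^{(p-1)^2/p}H_I\le C2^{j(2-p)}H_I^p\le C|I|^{(2-p)/p}H_I^2 .
\]
Since $(2-p)/p+2/p'=1$, summing over $I$ with H\"older's inequality proves \eqref{whitney}.

Now let $W=U-K\eta$ with a large constant $K$. By \eqref{split},
\[
z\ge W-C\eps^2|F|^{p'-2}H1_{\mathcal H}-Z1_{\{Z>\eta\}}.
\]
For $p\le2$, $|a(s)-a(s')|$ is bounded both by $C|s-s'|^{p-1}$ and by $C|s|^{p-2}|s-s'|$. Hence
\[
a(z)\ge a(W)-C\eps^2|W|^{p-2}|F|^{p'-2}H1_{\mathcal H}-CZ^p/\eta .
\]
Integrate over $\{s<x<t\}$ and use \eqref{split} and \eqref{whitney}:
\[
F(t)-F(s)+\int_s^t\hat f\ge\int_s^th\,a(U-K\eta)-C\eta\ge\int_s^t\av g\,a(U-K\eta-C\ell)-C\eta .
\]
The last inequality holds because $U$ varies by at most $C\ell$ on each period, and an incomplete period contributes $O(\ell)$. The reverse inequality, with the signs changed, is proved in the same way.

Since $\theta=1$ and $\ell\le\eta$, Lemma \ref{stability} gives $\|U-u\|_\infty\le C\eta$. Finally, \eqref{split} gives $\tn{z-U}_p\le C(\eta+\eps^2+\eta^{2/p})\le C\eta$.
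\end{proof}

\end{document}
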